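\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title{An Elementary Proof of the Effective Differential Nullstellensatz for Ordinary DAE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the effective differential Nullstellensatz of D'Alfonso, Jeronimo and Solern\'o. Let $\bff=f_1,\dots,f_s$ and $f$ be differential polynomials in $n$ unknowns over an ordinary differential field of characteristic $0$, with degrees at most $d$ and orders at most $\epsilon$, where $\epsilon\ge2$. If $f$ vanishes on the solutions of $\bff=0$, then $f^L$ is a polynomial combination of $\bff,\dots,\bff^{(L)}$ for $L=(n\epsilon d)^{2^{5(n\epsilon)^2}}$. This implies the original theorem and lowers the power of $f$ from triply to doubly exponential. The proof is an induction on subsets of the variables. It uses resultants of two polynomials, the Leibniz rule and the extension of derivations to algebraic field extensions.
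\end{abstract}

\section{Introduction}

In 1926, G. Hermann \cite{Hermann} bounded the degrees in Hilbert's Nullstellensatz, building on the elimination theory of L. Kronecker \cite{Kronecker}. Her bounds are doubly exponential in the number of variables. Essentially optimal ones came much later (see \cite{Kollar,Jelonek}).

The differential Nullstellensatz, which goes back to J. F. Ritt \cite{Ritt}, says that if $f$ vanishes on all solutions of a system $\bff=0$ of differential algebraic equations (DAE), then $f^M\in(\bff,\dots,\bff^{(L)})$ for some $L$ and $M$. The size of these integers was considered by A. Seidenberg \cite{Seidenberg}, and D. Grigoriev \cite{Grigoriev} estimated the cost of the related problem of quantifier elimination. In 2009, O. Golubitsky et al.\ \cite{GKOS} bounded $L$ by a value of the Ackermann function.

In 2013, L. D'Alfonso, G. Jeronimo and P. Solern\'o obtained a doubly exponential bound for ordinary systems with constant coefficients \cite[Corollary 21 and Section 6]{DJS}. In the notation of the theorem below, they showed that one can take
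\[
L\le (n\epsilon d)^{2^{c(n\epsilon)^3}}\qquad\text{and}\qquad M=d^{\,n(\epsilon+L+1)}
\]
for a universal constant $c$. Their proof constructs a chain of varieties of decreasing dimension and then travels back along it. It relies on the Implicit Function Theorem, B\'ezout inequalities, Gr\"obner basis estimates for radicals and the effective algebraic Nullstellensatz. R. Gustavson, M. Kondratieva and A. Ovchinnikov \cite{GKO} extended the method to nonconstant coefficients and to several derivations.

The closest later work that we know is by A. Ovchinnikov, G. Pogudin and T. N. Vo \cite{OPV}. For $d\ge2$, their Theorem 3 gives the order bound $d^{(N-r+1)2^{r+1}}$, where $N=n(\epsilon+1)$ and $r$ is the dimension of the variety defined by $\bff$ in affine $N$-space. They reduce arbitrary ideals to equidimensional radical ones, and these to prime ones. They then lower the dimension of a prime with one polynomial of controlled degree, and reassemble the bounds by means of estimates for Noether exponents and for intersections of ideals.

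\bigskip

Our purpose is to prove the theorem of \cite{DJS} with textbook algebra alone. We obtain the following statement (see Theorem \ref{main} and Corollary \ref{final}).

\begin{maintheorem}
Let $K$ be an ordinary differential field of characteristic $0$, let $\bx=x_1,\dots,x_n$, and let $\bff=f_1,\dots,f_s$ and $f$ belong to $K\{\bx\}$. Assume that $f$ vanishes on the solutions of $\bff=0$ in all differentially closed extensions of $K$. Put $d:=\max\{1,\deg(\bff),\deg(f)\}$ and $\epsilon:=\max\{2,\ord(\bff),\ord(f)\}$. Then, for every $L\ge(n\epsilon d)^{2^{5(n\epsilon)^2}}$,
\[
f^M\in(\bff,\dots,\bff^{(L)})
\]
holds both with $M=L$ and with $M=d^{\,n(\epsilon+L+1)}$.
\end{maintheorem}

The order bound of \cite{OPV} is better than ours. On the other hand, a doubly exponential order bound followed by the algebraic Nullstellensatz gives only a triply exponential $M$, and we are not aware of an earlier doubly exponential bound for the exponent.

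From \cite{DJS} and \cite{OPV} we keep the plan of alternately differentiating, eliminating and removing multiplicities. The simplification comes from what is carried through this process. In place of an ideal or a variety, we keep \emph{one square-free polynomial $Q_T\in K[T]$ for each set $T$ of variables of order less than $\epsilon$}, such that a power of $fQ_T$ is a combination of $\bff$ and its derivatives. To get $Q_T$, we differentiate each $Q_{T\cup\{z\}}$ once and eliminate the variables outside $T$. Since $Q_\emptyset$ is a nonzero element of $K$, the case $T=\emptyset$ is the theorem.

As all subsets are treated together, there are no components to separate and no dimensions or degrees of varieties to follow. Taking a radical amounts to deleting the repeated factors of one polynomial. Each step refers directly to the input system, so there is no return trip, and a single integer bounds the degree, the order and the exponent. We use no result of \cite{DJS,GKO,OPV} and quote no effective Nullstellensatz. The three lemmas that we need are classical in substance, and we prove them in full.

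Section \ref{prelim} contains the notation, the elimination lemma and a consequence of the Leibniz rule. In Section \ref{sqfree} we show that square-free constraints turn algebraic zeros into differential solutions. The induction is carried out in Section \ref{general}.

\section{Preliminaries}\label{prelim}

Throughout, $K$ is a field of characteristic $0$ and $\deg$ is the total degree. A polynomial is \emph{square-free} if it is nonzero and has no repeated irreducible factor. This includes the nonzero elements of $K$.

\subsection{A tool from Elimination Theory}

Let $T$ be a finite, possibly empty, set of variables, and let $\Omega_T$ be an algebraic closure of $K(T)$. Given further variables $\by=y_1,\dots,y_k$, we regard the elements of $K[T,\by]$ as polynomials in $\by$ and consider their zeros in $\Omega_T^k$. Degrees are taken with respect to $T$ and $\by$ together.

The following lemma is Kronecker's elimination with a count of degrees, in the spirit of \cite{Hermann}.

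\begin{lemma}\label{elim}
Let $D\ge1$ and let $G\subset K[T,\by]$ be a set of polynomials of degrees at most $D$ with no common zero in $\Omega_T^k$. Then some nonzero $P\in K[T]$ can be written as $P=\sum_i A_ig_i$ with $g_i\in G$, $A_i\in K[T,\by]$ and $\deg A_i\le(2D)^{2^k}-2D$.
\end{lemma}

\begin{proof}
We use induction on $k$. We may replace $G$ by its $K$-linear span. Choose a nonzero $g\in G$. If $g\in K[T]$, as happens when $k=0$, take $P=g$. Otherwise, after a substitution $y_i\mapsto y_i+\lambda_iy_k$ ($i<k$) with suitable $\lambda_i$ in the infinite field $K$, we may assume that $g$ has positive degree in $y_k$ and that its leading coefficient in $y_k$ lies in $K[T]$.

For nonzero $h\in G$, let $R_h:=\Res_{y_k}(g,h)$. The Sylvester matrix has size at most $2D$ and entries of degree at most $D$. Hence $\deg R_h\le2D^2$ and, by Cramer's rule,
\begin{equation}\label{res}
R_h=U_h\,g+V_h\,h\qquad\text{with}\quad \deg U_h,\ \deg V_h\le 2D^2 .
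\end{equation}

The $R_h$ have no common zero in $\Omega_T^{k-1}$. Indeed, fix $b\in\Omega_T^{k-1}$. For each of the finitely many roots $\gamma$ of $g(b,y_k)$, the elements of $G$ that vanish at $(b,\gamma)$ form a proper subspace of $G$. Since $K$ is infinite, some $h$ lies in none of these subspaces. Then $g(b,y_k)$ and $h(b,y_k)$ have no common root, and the leading coefficient of $g$ does not vanish at $b$, so $R_h(b)\ne0$.

By induction, some nonzero $P\in K[T]$ is a combination of the $R_h$ with coefficients of degree at most $(4D^2)^{2^{k-1}}-4D^2$. Substituting (\ref{res}) gives coefficients of degree at most $(2D)^{2^k}-2D^2\le(2D)^{2^k}-2D$.
\end{proof}

The Rabinowitsch trick gives the form that we will use.

\begin{corollary}\label{strong}
Let $G\subset K[T,\by]$ and $0\ne f\in K[T,\by]$ have degrees less than $D$, and suppose that $f$ vanishes at all common zeros of $G$ in $\Omega_T^k$. If $E\ge(2D)^{2^{k+1}}$, there is a square-free $Q\in K[T]$ with $\deg Q\le E$ and $(fQ)^E\in(G)$.
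\end{corollary}

\begin{proof}
Apply Lemma \ref{elim} to $G\cup\{1-y_0f\}$, with a new variable $y_0$. In the resulting identity, $P$ and all the $A_i$ have degrees at most $E$. Setting $y_0=1/f$ and multiplying by $f^E$, we get $f^EP\in(G)$. Let $Q$ be the product of the distinct irreducible factors of $P$, with $Q=1$ if $P\in K$. Then $\deg Q\le E$ and $P$ divides $Q^E$.
\end{proof}

\subsection{Notation and a fact from Differential Algebra}

From now on $K$ carries a derivation, which may be zero. The ring $K\{\bx\}$ is the polynomial ring in the variables $x_i^{(j)}$ ($1\le i\le n$, $j\ge0$), with the derivation $h\mapsto\dot h$ that extends the one of $K$ and sends $x_i^{(j)}$ to $x_i^{(j+1)}$. Note that $\deg\dot h\le\deg h$. We write $\bx^{[p]}$ for the set of the $x_i^{(j)}$ with $j\le p$. Given $\bff=f_1,\dots,f_s$, we put
\[
I_p:=(\bff,\dot\bff,\dots,\bff^{(p)})\subseteq K\{\bx\}.
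\]
These ideals increase with $p$, and differentiation maps $I_p$ into $I_{p+1}$.

The next lemma is a quantitative version of the familiar fact that the radical of a differential ideal is differential. Similar estimates are derived in \cite{GKOS} from the proof of \cite[Lemma 1.7]{Kaplansky}; see also \cite[Lemma 16]{DJS}.

\begin{lemma}\label{leibniz}
Let $f,Q\in K\{\bx\}$ and $a\ge1$. If $(fQ)^a\in I_a$, then $(f\dot Q)^{2a^2}\in I_{2a}$.
\end{lemma}

\begin{proof}
The $a$th derivative of $f^aQ^a$ lies in $I_{2a}$. By the Leibniz rule it equals $a!\,(f\dot Q)^a$ plus a multiple of $Q$, since a factor $Q$ survives unless each of the $a$ factors $Q$ is differentiated exactly once. Multiplying by $f\dot Q$, we get $(f\dot Q)^{a+1}\in I_{2a}+(fQ)$. Taking $a$th powers gives $(f\dot Q)^{a(a+1)}\in I_{2a}$, and $a(a+1)\le2a^2$.
\end{proof}

\section{The case of square-free constraints}\label{sqfree}

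Fix $e\ge1$ and let $Z:=\bx^{[e-1]}$, so that $\dot Q\in K[\bx^{[e]}]$ for every $Q\in K[Z]$. For $T\subseteq Z$, giving values in $\Omega_T$ to the variables of $\bx^{[e]}\setminus T$ is the same as giving a $K[T]$-algebra homomorphism $\varphi:K[\bx^{[e]}]\to\Omega_T$.

In general, no derivation makes $\varphi(\dot z)$ the derivative of $\varphi(z)$ for all $z\in Z$. Square-free constraints ensure that one does. The argument is the usual extension of derivations, as in \cite{PP}, and it replaces the analytic construction of \cite[Lemma 9]{DJS}.

\begin{lemma}\label{solution}
Let $T\subseteq Z$ and, for each $z\in Z\setminus T$, let $Q_z\in K[T,z]$ be square-free. Let $\varphi:K[\bx^{[e]}]\to\Omega_T$ be a $K[T]$-algebra homomorphism that annihilates all the $Q_z$ and $\dot Q_z$. Then the derivation of $K$ extends to a derivation $\delta$ of $\Omega_T$ such that $\varphi(x_i^{(j)})=\delta^j\varphi(x_i)$ for all $i$ and all $j\le e$.
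\end{lemma}

\begin{proof}
As $T$ is a transcendence basis of $\Omega_T$ over $K$ and the characteristic is $0$, the derivation of $K$ extends to a derivation $\delta$ of $\Omega_T$ with any prescribed values on $T$ \cite[Chapter VIII, \S5]{Lang}. We prescribe $\delta(t)=\varphi(\dot t)$ for $t\in T$.

Let $z\in Z\setminus T$. When we expand $\delta\varphi(Q_z)$ and $\varphi(\dot Q_z)$ by the chain rule, the terms coming from the coefficients and from $T$ agree. Therefore
\[
0=\delta\varphi(Q_z)-\varphi(\dot Q_z)
=\varphi\Big(\frac{\partial Q_z}{\partial z}\Big)\,\big(\delta\varphi(z)-\varphi(\dot z)\big).
\]
By Gauss's lemma, $Q_z$ is square-free in $K(T)[z]$. Its root $\varphi(z)$ is thus simple, and the first factor is nonzero. So $\delta\varphi(z)=\varphi(\dot z)$ holds for every $z\in Z$, which is the assertion.
\end{proof}

\section{The general case}\label{general}

We now turn to an arbitrary system. Let $m:=ne$ and $N:=n(e+1)$ be the numbers of variables in $Z$ and in $\bx^{[e]}$.

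\begin{theorem}\label{main}
Let $\bff=f_1,\dots,f_s$ and $f$ be elements of $K[\bx^{[e]}]$ of degrees at most $d$, where $d,e\ge1$. Assume that $f$ vanishes on the solutions of $\bff=0$ in all differentially closed extensions of $K$. Then
\[
f^B\in(\bff,\dots,\bff^{(B)})\qquad\text{for}\quad B:=(4md)^{2^{(N+3)(m+1)}} .
\]
\end{theorem}

We may assume that $f\ne0$. Every differential field embeds in a differentially closed one, so $f$ vanishes on the solutions of $\bff=0$ in every differential field extension of $K$.

\subsection{The descent through the sets of variables}

Put $a_0:=4md$ and $a_j:=a_{j-1}^{\,2^{N+3}}$ for $j\ge1$, so that $B=a_{m+1}$.

\begin{proposition}\label{descent}
Under the assumptions of Theorem \ref{main}, let $T\subseteq Z$ and $j:=m+1-|T|$. There is a square-free $Q_T\in K[T]$ such that
\[
\deg Q_T<a_j\qquad\text{and}\qquad (fQ_T)^{a_j}\in I_{a_j}.
\]
\end{proposition}

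\begin{proof}
We use descending induction on $|T|$. Let $a:=a_{j-1}$. For each $z\in Z\setminus T$, the induction hypothesis gives a square-free $Q_z:=Q_{T\cup\{z\}}\in K[T,z]$ with $\deg Q_z<a$ and $(fQ_z)^a\in I_a$. When $T=Z$ there is no such $z$, so the argument below also starts the induction. Let
\[
G:=\{f_1,\dots,f_s\}\cup\{Q_z,\ \dot Q_z : z\in Z\setminus T\}\subset K[\bx^{[e]}].
\]
These polynomials, and $f$, have degrees less than $a$.

Let $\varphi:K[\bx^{[e]}]\to\Omega_T$ be a $K[T]$-algebra homomorphism that annihilates $G$. By Lemma \ref{solution}, $\varphi$ is evaluation at the point $(\varphi(x_1),\dots,\varphi(x_n))$ over the differential field $(\Omega_T,\delta)$. This point is a solution of $\bff=0$, and hence $\varphi(f)=0$. Thus Corollary \ref{strong} applies, with $\by=\bx^{[e]}\setminus T$, $D=a$ and $E:=(2a)^{2^{N+1}}$. It gives a square-free $Q_T\in K[T]$ with
\[
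\deg Q_T\le E\qquad\text{and}\qquad (fQ_T)^E\in(G).
\]

It follows that, modulo $(\bff)$, the polynomial $(fQ_T)^{E+1}$ is a combination of the polynomials $fQ_z$ and $f\dot Q_z$. There are at most $2m$ of them, and each has its $2a^2$th power in $I_{2a}$, by the induction hypothesis and Lemma \ref{leibniz}. If we raise the combination to the power $2m\cdot2a^2$, every term of the expansion is divisible by one of these powers. Therefore
\[
(fQ_T)^{4ma^2(E+1)}\in I_{2a}.
\]
Finally, $a\ge4m$ gives $E<a^{2^{N+2}}$ and $4ma^2(E+1)\le a^{3+2^{N+2}}\le a_j$. In particular $E<a_j$ and $2a\le a_j$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=\emptyset$ in Proposition \ref{descent}. Then $a_j=B$ and $Q_\emptyset$ is a nonzero element of $K$, so $f^B\in I_B$.
\end{proof}

\subsection{The bounds in their original form}

It remains to express the result in terms of the parameters of the Introduction.

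\begin{corollary}\label{final}
In Theorem \ref{main}, suppose that $e=\epsilon\ge2$, and let $L\ge(n\epsilon d)^{2^{5(n\epsilon)^2}}$. Then $f^M\in(\bff,\dots,\bff^{(L)})$ for $M=L$ and for $M=d^{\,n(\epsilon+L+1)}$.
\end{corollary}

\begin{proof}
Here $m=n\epsilon\ge2$ and $N\le 3m/2$. Hence $4md\le(md)^4$ and $(N+3)(m+1)+2\le5m^2$. So $B\le L$, and $f^L\in I_L$.

If $d\ge2$, then $d^{\,n(\epsilon+L+1)}\ge L$ and we are done. If $d=1$, the ideal $I_L$ is generated by polynomials of degree at most $1$, so it is prime or the whole ring. Then $f\in I_L$, as required.
\end{proof}

The bound for semiexplicit systems in \cite[Theorem 7]{DJS} takes the dimension of the constraints into account. The same induction gives such a bound when it is started lower down.

\begin{remark}
Suppose that $0\le r<m$ and that $(\bff)\cap K[T]\ne0$ for every $T\subseteq Z$ with $|T|=r+1$. For these $T$, the polynomials $\bff$ have no common zero over $\Omega_T$, so Corollary \ref{strong} applies to $G=\{f_1,\dots,f_s\}$ directly. The induction can then start at $|T|=r+1$, with $j=r+2-|T|$, and Theorem \ref{main} holds with $B=a_{r+2}$.

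For instance, consider an inconsistent system $\dot{\mathbf v}=\mathbf p(\mathbf v,\mathbf u)$, $\mathbf g(\mathbf v,\mathbf u)=0$ of degree at most $d$ in $m$ unknowns, where $\mathbf g$ defines a variety of dimension $r$. Taking $e=1$ and $f=1$, we find that $(4md)^{2^{(2m+3)(r+2)}}$ differentiations suffice. The top exponent is linear in $r$, whereas it is quadratic in \cite{DJS}.
\end{remark}

\end{document}
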